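\documentclass[11pt]{amsart}

\usepackage{fullpage}
\usepackage{amsthm, amsmath, amssymb, mathtools}
\swapnumbers
\usepackage[hidelinks]{hyperref}
\usepackage{enumitem}
\setlist[enumerate,1]{label={(\roman*)}}

\numberwithin{equation}{section}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{corollary}[equation]{Corollary}

\providecommand{\R}{\mathbb{R}}
\providecommand{\C}{\mathbb{C}}
\providecommand{\Z}{\mathbb{Z}}
\providecommand{\Sph}{\mathbb{S}}
\providecommand{\disc}{\mathbb{D}}
\providecommand{\ks}{\Xi}
\providecommand{\bop}{\mathcal{B}}
\providecommand{\cls}{\mathcal{H}}
\providecommand{\cc}[1]{\overline{#1}}
\DeclarePairedDelimiter{\abs}{\lvert}{\rvert}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\nul}{nul}
\DeclareMathOperator{\sech}{sech}
\renewcommand{\Im}{\operatorname{Im}}

\title{A short computation of the Morse index of Karcher saddle towers}
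\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For $k \geq 3$ let $\Xi_{k,m}$ be the quotient, by $m$ fundamental periods,
of Karcher's most symmetric saddle tower with $2k$ ends.
Wiygul recently determined the Morse index and nullity
of $\Xi_{k,2}$ and of $\Xi_{3,m}$.
We give one short proof of both theorems,
which moreover applies to all $k \geq 3$ and $m \geq 1$:
there is a number $\alpha_k$, strictly between $\frac{2}{k(k-1)}$ and $\frac{1}{k-1}$,
such that $\Xi_{k,m}$ has index $2km - 4\lfloor m\alpha_k \rfloor - 3$
and has nullity $7$ or $3$ according as $m\alpha_k$ is or is not an integer.
Apart from a Neumann comparison on a strip,
the estimates all come from a single identity for the Taylor coefficients
of $(1+\zeta)^\alpha(1-\zeta)^{1-\alpha}$.
\end{abstract}

\maketitle

\section{Introduction}

Scherk's singly periodic minimal surface \cite{Scherk}
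replaces the line common to two orthogonal planes by a row of handles.
Karcher \cite{Karcher} found analogues with $2k$ ends, the saddle towers,
and P\'erez and Traizet \cite{PerezTraizet} characterized them
by their genus and the type of their ends.
The towers serve as local models
when intersecting minimal surfaces are desingularized,
as in \cite{Kapouleas} and \cite{KWtori},
and such constructions require an understanding of their Jacobi operators.

For $k \geq 2$ we write $\ks_k \subset \R^3$ for the most symmetric tower.
It is asymptotic to $k$ planes meeting at equal angles along the $z$-axis,
and we scale it to have fundamental period $(0,0,2\pi)$.
For $m \geq 1$ we write $\ks_{k,m}$ for its quotient
by translation through $(0,0,2m\pi)$.
The Morse index $\ind(\ks_{k,m})$ is the greatest dimension
of a space of compactly supported smooth functions
on which the second variation of area is negative definite.
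The nullity $\nul(\ks_{k,m})$ is the dimension
of the space of bounded Jacobi fields.

When $m=1$ or $k=2$ the branch values of the Gauss map lie on a great circle,
and both numbers are given by Montiel and Ros \cite[Corollary 15]{MontielRos};
for $m=1$ see also Nayatani \cite{Nayatani}.
Kapouleas and Wiygul \cite{KWtori} studied the Jacobi fields
for general $k$ and $m$ under additional rotational symmetry.
Without imposing any symmetry, Wiygul \cite{Wiygul}
settled the cases $m=2$ and $k=3$
and found that the latter is governed by a threshold phase.
Other recent approaches to exact index computations, not used here,
can be found in \cite{KarpukhinSchulz} and \cite{ChenHuangXu}.
Our purpose is to give a simpler proof of Wiygul's two theorems.
The argument does not distinguish his two cases from the remaining ones,
which he left open, and so it yields the following statement.

\begin{theorem}[All quotients]
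\label{main}
For each integer $k \geq 3$ there is a number $\alpha_k$ with
\begin{equation*}
  \frac{2}{k(k-1)} < \alpha_k < \frac{1}{k-1}
\end{equation*}
such that, whatever the integer $m \geq 1$,
\begin{equation*}
  \ind(\ks_{k,m}) = 2km - 4\lfloor m\alpha_k \rfloor - 3
  \quad \mbox{and} \quad
  \nul(\ks_{k,m})
  =
  \begin{cases}
    3 &\mbox{if } m\alpha_k \notin \Z \\
    7 &\mbox{if } m\alpha_k \in \Z.
  \end{cases}
\end{equation*}
\end{theorem}

\begin{corollary}[{Wiygul \cite[Theorems 1.7 and 1.8]{Wiygul}}]
\leavevmode
\begin{enumerate}
\item If $k \geq 3$, then $\ind(\ks_{k,2}) = 4k-3$ and $\nul(\ks_{k,2}) = 3$.
\item For some $\alpha^* \in (\tfrac13,\tfrac12)$ and all $m \geq 1$
      we have $\ind(\ks_{3,m}) = 6m - 4\lfloor m\alpha^* \rfloor - 3$,
      while $\nul(\ks_{3,m})$ equals $7$ if $m\alpha^* \in \Z$ and $3$ otherwise.
\end{enumerate}
\end{corollary}

\begin{proof}
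For (i) note that $0 < 2\alpha_k < 1$. For (ii) take $\alpha^* := \alpha_3$.
\end{proof}

In Section \ref{fundamentals} we diagonalize
the rotational and screw symmetries of $\ks_{k,m}$ simultaneously.
This splits the second variation into $2km$ forms on the unit disc,
each subject to a boundary condition of the type
$f(\zeta) = e^{i\pi\alpha} f(-\zeta)$ on a semicircle.
In Section \ref{classes} we cut the surface along its straight lines
to see that, for nonintegral $\alpha$,
each form has at most one nonpositive direction.
Only a sign then remains to be found, and we find it with one explicit function,
built from $(1+\zeta)^\alpha(1-\zeta)^{1-\alpha}$ in Lemma \ref{kernel}.
Used as a test function it proves instability,
and inserted in the Cauchy--Schwarz inequality it proves stability.

Several ingredients come from \cite{Wiygul} and are proved again here:
the passage to Fourier series on the boundary of a half period
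through the Dirichlet-to-Neumann symbol,
the use of the screw symmetry,
and the rescaling by frequency parity which shows that the threshold is unique.
For $\alpha = \tfrac12$ our explicit function restricts on a semicircle,
up to normalization, to the test function used there for $m=2$.
Neumann comparison is a standard tool in this subject;
see \cite{MontielRos}, \cite{KWtori}, and \cite{KWlawson}.
The simplification comes from Proposition \ref{upper} and Lemma \ref{kernel}.
Together they replace the mixed boundary problem and the slit sphere
of \cite{Wiygul}, as well as its three series computations
(a summation involving Catalan numbers and two Cauchy--Schwarz estimates
completed by numerical bounds).

\section{Basic definitions and reduction to a half period}
\label{fundamentals}

\subsection*{Conventions}
We fix $k \geq 3$ and set $\kappa := k-1$.
Functions are complex-valued.
The index of a Hermitian form is the greatest dimension
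of a subspace on which it is negative definite,
and its nullity is the dimension of its kernel.
We write $\disc \subset \C$ for the open unit disc,
with coordinate $w = e^{t+i\theta}$, and $\Sph^1$ for its boundary.
The Fourier coefficients $f_n$ of a function $f$ on $\Sph^1$
are defined by $f(\zeta) = \sum_{n \in \Z} f_n \zeta^n$.
Recall that the traces of $H^1(\disc)$ functions form the space
$H^{1/2}(\Sph^1)$ of those $f$ with $\sum \abs{n}\abs{f_n}^2 < \infty$,
and that this space embeds continuously in $L^q(\Sph^1)$ for each $q < \infty$.
For $u \in H^1(\disc)$ we set
\begin{equation}
  \bop(u)
  :=
  \int_{-\infty}^0 \int_0^{2\pi}
    \big( \abs{\partial_t u}^2 + \abs{\partial_\theta u}^2 - V\abs{u}^2 \big)
  \, d\theta \, dt,
  \qquad
  V(t) := 2\kappa^2 \sech^2 \kappa t,
\end{equation}
and we write $\bop(u,v)$ for the associated Hermitian form.

\subsection*{Enneper--Weierstrass parametrization}
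All that we need to know about $\ks_k$ can be read from Karcher's data,
in which we have rotated the parameter through the angle $\pi/(2k)$.

\begin{proposition}[{\cite[2.3.1]{Karcher}}]
\label{karcher}
After a vertical translation,
$\ks_k$ is invariant under reflection in each plane $\{z = p\pi\}$, $p \in \Z$,
and $\ks_{k,1}$ is conformally parametrized by
$\{w \in \C \cup \{\infty\} : w^{2k} \neq 1\}$ in such a way that
\begin{enumerate}
\item the Gauss map $\nu$, stereographically projected,
      is a unimodular constant times $w^\kappa$, and
\item the set $\{\abs{w} \leq 1\}$ corresponds to the half period
      $\ks_k \cap \{0 \leq z \leq \pi\}$,
      the boundary arcs where $\Im w^k < 0$ lying at height $0$
      and those where $\Im w^k > 0$ at height $\pi$.
\end{enumerate}
\end{proposition}

Adding a point at each end of $\ks_{k,m}$ gives a compact Riemann surface $\Sigma$
to which $\nu$ extends smoothly.
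As in \cite{FischerColbrie} and \cite{MontielRos},
the index and nullity of $\ks_{k,m}$ are those of the form
$\int_\Sigma (\abs{du}^2 - \abs{d\nu}^2\abs{u}^2)$ on $H^1(\Sigma)$.
Indeed this form is conformally invariant,
smooth functions vanishing near the added points are dense in $H^1(\Sigma)$,
and isolated singularities of bounded Jacobi fields are removable.

By repeated reflection we parametrize every half period
$\ks_k \cap \{p\pi \leq z \leq (p+1)\pi\}$ by the same disc.
Since points are also removable for functions of finite Dirichlet integral,
$H^1(\Sigma)$ is thereby identified with the space of families
$(u_p)_{p \in \Z/2m\Z}$ in $H^1(\disc)$ whose traces satisfy
\begin{equation}
\label{matching}
  u_p = u_{p+1}
  \quad \mbox{on } \{w \in \Sph^1 : (-1)^p \Im w^k > 0\}.
\end{equation}
By \ref{karcher}(i) the above form becomes $\sum_p \bop(u_p)$.

\subsection*{Fourier decomposition}
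The rotational and screw symmetries of the tower act on such families by
\begin{equation*}
  (\mathsf{R}u)_p(w) := u_p(e^{2\pi i/k}w),
  \qquad
  (\mathsf{S}u)_p(w) := u_{p+1}(e^{\pi i/k}w).
\end{equation*}
These operators commute, preserve both \eqref{matching} and the form,
and satisfy $\mathsf{R}^k = 1$ and $\mathsf{S}^{2m} = \mathsf{R}^m$.
Hence $H^1(\Sigma)$ is the direct sum, orthogonal for the form,
of the joint eigenspaces
\begin{equation*}
  \mathsf{R} = e^{-2\pi i j/k},
  \quad
  \mathsf{S} = e^{i\pi(\alpha - j/k)}
  \qquad
  \big(0 \leq j \leq k-1, \quad \alpha \in (-1,1] \cap m^{-1}\Z\big).
\end{equation*}
A member of such an eigenspace is determined by $u := u_0$, because
\begin{equation}
\label{next}
  u_{p+1}(w) = e^{i\pi(\alpha - j/k)} \, u_p(e^{-\pi i/k}w).
\end{equation}
The function $u$ has angular frequencies in $k\Z - j$,
so its trace can be written as $w^{-j}f(w^k)$.
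We call $f$ the \emph{reduced trace} of $u$.
By \eqref{next} the trace of $u_1$ is $e^{i\pi\alpha}w^{-j}f(-w^k)$,
so the case $p=0$ of \eqref{matching}, which implies all the others, reads
\begin{equation}
\label{bc}
  f(\zeta) = e^{i\pi\alpha} f(-\zeta)
  \quad \mbox{for almost every $\zeta \in \Sph^1$ with } \Im \zeta > 0.
\end{equation}

For any real $\alpha$ let $\cls_{j,\alpha}$ be the closed subspace of $H^1(\disc)$
consisting of the functions with angular frequencies in $k\Z - j$
whose reduced traces satisfy \eqref{bc}.
Let $\ind_{j,\alpha}$ and $\nul_{j,\alpha}$
be the index and nullity of $\bop$ on $\cls_{j,\alpha}$.
When $m\alpha \in \Z$, formula \eqref{next} identifies $\cls_{j,\alpha}$
with the above eigenspace, on which the form is $2m\bop$.

The maps $u \mapsto u(e^{\pi i/k}\,\cdot\,)$ and $u \mapsto \cc{u}$ preserve $\bop$.
The first replaces $f$ by a multiple of $f(-\zeta)$
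and so carries $\cls_{j,\alpha}$ onto $\cls_{j,-\alpha}$.
For $j \neq 0$ the second replaces $j$ by $k-j$ and $f$ by $\zeta\cc{f(\zeta)}$
and so carries $\cls_{j,\alpha}$ onto $\cls_{k-j,1-\alpha}$.
In particular
\begin{equation}
\label{conjugation}
  \ind_{1,\alpha} = \ind_{k-1,1-\alpha},
  \qquad
  \nul_{1,\alpha} = \nul_{k-1,1-\alpha}.
\end{equation}
Finally, \eqref{next} gives $u_{p+2} = e^{2\pi i\alpha}u_p$,
so the eigenspaces with $\alpha \in \{0,1\}$
span exactly the functions that descend to $\ks_{k,1}$.
Pairing each remaining $\alpha$ with $-\alpha$, we obtain
\begin{equation}
\label{sum}
  \ind(\ks_{k,m})
  =
  \ind(\ks_{k,1}) + 2\sum_{r=1}^{m-1} \sum_{j=0}^{k-1} \ind_{j,r/m},
\end{equation}
together with the same formula for the nullity.

\subsection*{Separation of variables}
The potential $V$ is classically solvable \cite{RosenMorse}.
For $\ell \in \Z \setminus \{0\}$ we set, following \cite{Wiygul},
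\begin{equation}
  \varphi_\ell(t)
  :=
  \Big(1 - \frac{\kappa}{\abs{\ell}} \tanh \kappa t\Big) e^{\abs{\ell}t},
  \qquad
  \sigma(\ell) := \varphi_\ell'(0) = \frac{\ell^2 - \kappa^2}{\abs{\ell}}.
\end{equation}
Then $\varphi_\ell'' = (\ell^2 - V)\varphi_\ell$ and $\varphi_\ell(0) = 1$.
On $(-\infty,0]$ the function $\varphi_\ell$ is positive,
and $\psi := \varphi_\ell'/\varphi_\ell$ is bounded
and satisfies $\psi' + \psi^2 = \ell^2 - V$.
Integrating $(\psi\abs{v}^2)'$, we find for all $v \in H^1((-\infty,0))$
\begin{equation}
\label{square}
  \int_{-\infty}^0 \big( \abs{v'}^2 + (\ell^2 - V)\abs{v}^2 \big) \, dt
  =
  \sigma(\ell)\abs{v(0)}^2 + \int_{-\infty}^0 \abs{v' - \psi v}^2 \, dt.
\end{equation}
The last integral vanishes precisely when $v = v(0)\varphi_\ell$.

\begin{lemma}
\label{circle}
Let $1 \leq j \leq k-1$. If $u \in \cls_{j,\alpha}$ has reduced trace $f$, then
\begin{equation*}
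  \bop(u) \geq 2\pi \sum_{n \in \Z} \sigma(kn-j) \abs{f_n}^2.
\end{equation*}
Each $f \in H^{1/2}(\Sph^1)$ satisfying \eqref{bc}
is the reduced trace of exactly one $u \in \cls_{j,\alpha}$ achieving equality.
\end{lemma}

\begin{proof}
Apply \eqref{square} to each angular mode of $u$.
Equality holds just for
$u = \sum_n f_n \varphi_{kn-j}(t) e^{i(kn-j)\theta}$.
This series converges in $H^1(\disc)$ whenever $f \in H^{1/2}(\Sph^1)$,
since its terms are orthogonal
and $\varphi_\ell(t)e^{i\ell\theta}$ has Dirichlet integral $O(\abs{\ell})$.
\end{proof}

For $\ell \in \Z$ we also consider on the whole line the form
\begin{equation*}
  q_\ell(v) := \int_\R \big( \abs{v'}^2 + (\ell^2 - V)\abs{v}^2 \big) \, dt,
\end{equation*}
defined on those $v$ for which $\abs{v'}^2 + (\ell^2 + V)\abs{v}^2$ is integrable.

\begin{lemma}
\label{line}
The index and nullity of $q_\ell$ are respectively
$1$ and $1$ if $\ell = 0$,
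$1$ and $0$ if $0 < \abs{\ell} < \kappa$,
and $0$ and $1$ if $\abs{\ell} = \kappa$,
while $q_\ell$ is positive definite if $\abs{\ell} > \kappa$.
Moreover, if $\int_\R Vv \, dt = 0$, then $q_0(v) \geq 0$,
with equality only for multiples of $\tanh \kappa t$.
\end{lemma}

\begin{proof}
For $\ell \neq 0$, applying \eqref{square} on both half lines
expresses $q_\ell(v)$ as $2\sigma(\ell)\abs{v(0)}^2$
plus a positive definite form in $v - v(0)\varphi_\ell(-\abs{t})$.
The claims then follow from the sign of $\sigma(\ell)$.
For $\ell = 0$ the substitution $x = \tanh \kappa t$ gives $V dt = 2\kappa \, dx$ and
\begin{equation*}
  q_0(v)
  =
  \kappa \int_{-1}^1 \big( (1-x^2)\abs{\partial_x v}^2 - 2\abs{v}^2 \big) \, dx.
\end{equation*}
The Legendre operator has simple eigenvalues $0, 2, 6, \dots$,
and its first two eigenfunctions are $1$ and $x$.
\end{proof}

When $m=1$ the two discs join along their entire boundaries,
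and the second variation is the direct sum of the forms $2\pi q_\ell$, $\ell \in \Z$.
Thus \ref{line} recovers the values, known from \cite{Nayatani} and \cite{MontielRos},
\begin{equation}
\label{m=1}
  \ind(\ks_{k,1}) = 2k-3,
  \qquad
  \nul(\ks_{k,1}) = 3.
\end{equation}

\section{Quasiperiodic classes}
\label{classes}

In view of \eqref{sum} and \eqref{m=1}
it remains to compute $\ind_{j,\alpha}$ and $\nul_{j,\alpha}$
for $0 < \alpha < 1$, a restriction in force throughout this section.

\subsection*{Upper bound}
The straight lines on $\ks_{k,m}$ divide it into $2km$ congruent pieces,
each conformally a strip of width $\pi/k$.
We compare with the Neumann problem on one of them.

\begin{proposition}
\label{upper}
For $0 \leq j \leq k-1$ we have $\ind_{j,\alpha} + \nul_{j,\alpha} \leq 1$.
\end{proposition}

\begin{proof}
Given $u = u_0 \in \cls_{j,\alpha}$, define $u_1$ by \eqref{next},
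and define $U$ on the strip $\Omega := \R \times (0,\pi/k)$ by
\begin{equation*}
  U(t,\theta)
  :=
  \begin{cases}
    u_0(e^{t+i\theta}) &\mbox{for } t < 0 \\
    u_1(e^{-t+i\theta}) &\mbox{for } t > 0.
  \end{cases}
\end{equation*}
The two traces at $t=0$ agree by \eqref{bc}.
It is enough to show that $\bop$ is positive definite
on the kernel of the linear functional $u \mapsto \int_\Omega VU$,
so suppose that $\int_\Omega VU = 0$ and $\bop(u) \leq 0$.

Up to a unimodular factor, the two halves of $U$ are the restrictions of $u$
to the sectors $0 < \theta < \pi/k$ and $-\pi/k < \theta < 0$,
which together account for one $k$th of $\bop(u)$.
Expanding $U = \sum_{n \geq 0} v_n(t) \cos nk\theta$, we therefore have
\begin{equation*}
  \bop(u)
  =
  k \int_\Omega \big( \abs{dU}^2 - V\abs{U}^2 \big)
  =
  \pi q_0(v_0) + \frac{\pi}{2} \sum_{n \geq 1} q_{nk}(v_n).
\end{equation*}
Since $\int_\R Vv_0 \, dt = 0$ and $k > \kappa$,
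Lemma \ref{line} forces $U = c \tanh \kappa t$ for some $c \in \C$.
Thus $u = c\tanh \kappa t$ on the first sector,
and $e^{i\pi(\alpha - j/k)}u = -c \tanh \kappa t$ on the second.
An $H^1$ function cannot jump across the ray $\theta = 0$,
and $e^{i\pi(\alpha - j/k)} \neq -1$ because $\abs{\alpha - j/k} < 1$.
Hence $c = 0$, and so $u = 0$.
\end{proof}

\subsection*{An explicit boundary function}

\begin{lemma}
\label{kernel}
There exists $F \in H^{1/2}(\Sph^1)$ satisfying \eqref{bc},
with real Fourier coefficients obeying
\begin{equation*}
  F_0 = 1-\alpha,
  \qquad
  F_1 = \alpha,
  \qquad
  F_{1-n}^2 = F_n^2 \quad (n \geq 2),
\end{equation*}
such that for every $f \in H^{1/2}(\Sph^1)$ satisfying \eqref{bc}
\begin{equation}
\label{reproduce}
  \sum_{n \neq 1} \abs{n} F_n f_n = (1-\alpha) f_1.
\end{equation}
\end{lemma}

\begin{proof}
Using principal branches, define on the closed disc
\begin{equation*}
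  P(\zeta)
  :=
  \tfrac12 (1+\zeta)^\alpha (1-\zeta)^{1-\alpha}
  =
  \sum_{n \geq 0} c_n \zeta^n.
\end{equation*}
The $c_n$ are real, $c_0 = \tfrac12$, and $c_1 = \alpha - \tfrac12$.
Also $\sum n c_n^2 < \infty$, since $P' \in L^2(\disc)$.
On $\Sph^1$ define
\begin{equation*}
  P^*(\zeta) := \zeta \, \cc{P(-\zeta)} = \sum_{n \geq 0} (-1)^n c_n \zeta^{1-n},
  \qquad
  F := P + P^*,
  \qquad
  G := P - P^*.
\end{equation*}
Then $F \in H^{1/2}(\Sph^1)$ has coefficients as stated, and
\begin{equation}
\label{G}
  G_1 = -(1-\alpha),
  \qquad
  nG_n = \abs{n}F_n \quad (n \neq 1).
\end{equation}

Let $\zeta = e^{i\phi}$ with $0 < \phi < \pi$.
Then $\arg(1+\zeta) = \phi/2$ and $\arg(1-\zeta) = (\phi-\pi)/2$, so that
$2\arg P(-\zeta) = \phi - \alpha\pi$ and $2\arg P(\zeta) = \phi - (1-\alpha)\pi$.
These two equations give
\begin{equation*}
  P^*(\zeta) = e^{i\pi\alpha}P(-\zeta)
  \quad \mbox{and} \quad
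  P(\zeta) = e^{i\pi\alpha}P^*(-\zeta).
\end{equation*}
Adding them shows that $F$ satisfies \eqref{bc}.
Subtracting shows that $G$, and hence $\dot{G} := dG/d\phi$,
satisfies \eqref{bc} with $-e^{i\pi\alpha}$ in place of $e^{i\pi\alpha}$.

Now let $f \in H^{1/2}(\Sph^1)$ satisfy \eqref{bc}.
The function $G$ is absolutely continuous,
and $\dot{G} \in L^p(\Sph^1)$ for some $p > 1$,
its singularities at $\pm 1$ being at worst powers
with exponents $\alpha - 1$ and $-\alpha$.
The Fourier series of $f$ converges in $H^{1/2}(\Sph^1)$,
hence in every $L^q(\Sph^1)$ with $q < \infty$.
So $\cc{\dot{G}}f$ is integrable, with integral $-2\pi i \sum_n nG_n f_n$.
On the other hand, by the preceding paragraph $\cc{\dot{G}}f$
is odd under $\zeta \mapsto -\zeta$, so this integral is zero.
By \eqref{G} this is \eqref{reproduce}.
\end{proof}

Taking $f = F$ in \eqref{reproduce} gives
\begin{equation}
\label{energy}
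  \sum_{n \geq 2} (2n-1) F_n^2 = \sum_{n \neq 1} \abs{n} F_n^2 = \alpha(1-\alpha).
\end{equation}
The Cauchy--Schwarz inequality applied to \eqref{reproduce} then gives,
for all $f \in H^{1/2}(\Sph^1)$ satisfying \eqref{bc},
\begin{equation}
\label{cs}
  \abs{f_1}^2 \leq \frac{\alpha}{1-\alpha} \sum_{n \neq 1} \abs{n} \abs{f_n}^2.
\end{equation}

\subsection*{Lower bound}

\begin{proposition}
\label{lower}
We have $\ind_{j,\alpha} \geq 1$ in each of the following cases:
\begin{enumerate}
\item $j = 0$,
\item $2 \leq j \leq k-2$,
\item $j = k-1$ and $\alpha \geq \frac{1}{k-1}$.
\end{enumerate}
\end{proposition}

\begin{proof}
The Jacobi field $h := \tanh \kappa t$ is smooth on the closed disc
and vanishes on $\Sph^1$, so $h \in \cls_{0,\alpha}$ and $\bop(h) = 0$.
If $v \in \cls_{0,\alpha}$ is the harmonic extension of $F(w^k)$,
then Green's formula gives $\bop(h,v) = 2\pi\kappa F_0 > 0$.
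Thus $\bop(h - \varepsilon v) < 0$ for small $\varepsilon > 0$, proving (i).

Now let $1 \leq j \leq k-1$, set $j' := k-j$,
and let $u \in \cls_{j,\alpha}$ have reduced trace $F$
and achieve equality in \ref{circle}.
For $n \geq 2$ we pair the terms with indices $n$ and $1-n$.
Since $\sigma(\ell) < \abs{\ell}$, we have
\begin{equation*}
  \sigma(kn-j) + \sigma(k(1-n)-j) < k(2n-1),
\end{equation*}
so by \eqref{energy} these terms total less than $k\alpha(1-\alpha)$.
For the indices $0$ and $1$ we use
\begin{equation*}
  \sigma(-j) = -\frac{(k-1+j)(j'-1)}{j} \leq -k \, \frac{j'-1}{j}
  \quad \mbox{and likewise} \quad
  \sigma(j') \leq -k \, \frac{j-1}{j'}.
\end{equation*}
Altogether
\begin{equation*}
  \frac{\bop(u)}{2\pi k}
  <
  \alpha(1-\alpha) - \frac{j'-1}{j}(1-\alpha)^2 - \frac{j-1}{j'}\alpha^2.
\end{equation*}
In case (ii) the two fractions on the right have product
$(1 - \tfrac1j)(1 - \tfrac{1}{j'}) \geq \tfrac14$,
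so the right-hand side is nonpositive
by the inequality of arithmetic and geometric means.
In case (iii) it equals $\alpha(1 - (k-1)\alpha) \leq 0$.
\end{proof}

\subsection*{Threshold}
Only $j=1$ and $j=k-1$ are left,
and by \eqref{conjugation} it suffices to treat the latter.
Set $a := \frac{2}{k(k-1)}$.

\begin{lemma}
\label{stable}
If $\alpha \leq a$, then $\bop$ is positive definite on $\cls_{k-1,\alpha}$.
\end{lemma}

\begin{proof}
For all $n \in \Z$ we have
\begin{equation*}
  \sigma(kn - \kappa) = k\abs{n}\mu_n,
  \quad \mbox{where} \quad
  \mu_n := 1 - \frac{\kappa}{kn - \kappa}.
\end{equation*}
Here $\mu_1 = -(k-2)$, $\mu_2 = \frac{2}{k+1}$,
and $\mu_n > \mu_2$ for every other $n$.
The hypothesis $\alpha \leq a$ is equivalent to
$(k-2)\frac{\alpha}{1-\alpha} \leq \mu_2$.
Hence, if $u \in \cls_{k-1,\alpha}$ has reduced trace $f$,
then \ref{circle} and \eqref{cs} yield
\begin{equation*}
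  \frac{\bop(u)}{2\pi k}
  \geq
  \sum_{n \neq 1} \mu_n \abs{n}\abs{f_n}^2 - (k-2)\abs{f_1}^2
  \geq
  \sum_{n \neq 1} (\mu_n - \mu_2) \abs{n}\abs{f_n}^2
  \geq 0.
\end{equation*}
If $\bop(u) = 0$, then $f = f_0 + f_1\zeta + f_2\zeta^2$.
For a polynomial, \eqref{bc} means that $f_n = (-1)^n e^{i\pi\alpha} f_n$ for all $n$.
So $f = 0$, and then $u = 0$ by the case of equality in \ref{circle}.
\end{proof}

The change of variables in the next proof is due, for $k=3$, to \cite{Wiygul}.

\begin{proposition}
\label{threshold}
There exists $\alpha_k \in (a, \frac{1}{k-1})$ such that
\begin{equation*}
  (\ind_{k-1,\alpha}, \, \nul_{k-1,\alpha})
  =
  \begin{cases}
    (0,0) &\mbox{if } \alpha < \alpha_k \\
    (0,1) &\mbox{if } \alpha = \alpha_k \\
    (1,0) &\mbox{if } \alpha > \alpha_k.
  \end{cases}
\end{equation*}
\end{proposition}

\begin{proof}
Split a function $u$ with angular frequencies $kn - \kappa$
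as $u^+ + u^-$, where $u^+$ collects the even $n$ and $u^-$ the odd $n$.
The two parts are orthogonal both in $H^1(\disc)$ and for $\bop$.
In terms of their reduced traces $f^\pm$, condition \eqref{bc} says that
$f^- = i \tan(\tfrac{\pi\alpha}{2}) f^+$ on the upper semicircle.
Therefore $u \mapsto u^+ + \tan(\tfrac{\pi\alpha}{2}) u^-$
is an isomorphism of the fixed space $\cls_{k-1,1/2}$ onto $\cls_{k-1,\alpha}$,
and it pulls $\bop$ back to
\begin{equation*}
  \bop_\alpha(u) := \bop(u^+) + \tan^2(\tfrac{\pi\alpha}{2}) \, \bop(u^-).
\end{equation*}

Let $I_+$ be the set of $\alpha \in (0,1)$
for which $\bop_\alpha$ is positive definite,
and let $I_-$ be the set for which $\bop_\alpha$ takes a negative value.
Clearly $I_-$ is open.
So is $I_+$, because $\bop$ differs from the squared $H^1(\disc)$ norm
by a compact form and is therefore coercive
on any closed subspace where it is positive definite.
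By \ref{stable} and \ref{lower}(iii)
we have $(0,a] \subset I_+$ and $[\frac{1}{k-1},1) \subset I_-$.
As $I_+$ and $I_-$ are disjoint,
some $\alpha_k \in (a,\frac{1}{k-1})$ belongs to neither.

If $\alpha \notin I_+$, then $\alpha > a$
and some $u$ satisfies $\bop_\alpha(u) \leq 0 < \bop_a(u)$.
This forces $\bop(u^-) < 0$, whence $(\alpha,1) \subset I_-$.
It follows that $(\alpha_k,1) \subset I_-$
and, since $\alpha_k \notin I_-$, that $(0,\alpha_k) \subset I_+$.
Finally $\bop_{\alpha_k}$ is nonnegative but not definite,
so it has a nontrivial kernel.
The stated values now follow from \ref{upper}.
\end{proof}

\subsection*{Conclusion}
Fix $m \geq 1$ and let $r$ range over $1, \dots, m-1$.
For each of the $k-2$ values $j \notin \{1,k-1\}$,
Propositions \ref{upper} and \ref{lower} give
$\ind_{j,r/m} = 1$ and $\nul_{j,r/m} = 0$.
For $j = k-1$, Proposition \ref{threshold} gives
\begin{equation*}
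  \sum_r \ind_{j,r/m} = m - 1 - \lfloor m\alpha_k \rfloor,
  \qquad
  \sum_r \nul_{j,r/m}
  =
  \begin{cases}
    0 &\mbox{if } m\alpha_k \notin \Z \\
    1 &\mbox{if } m\alpha_k \in \Z,
  \end{cases}
\end{equation*}
and by \eqref{conjugation} the sums for $j=1$ are the same.
From \eqref{sum} and \eqref{m=1} we conclude that
\begin{equation*}
  \ind(\ks_{k,m})
  =
  2k - 3 + 2\big( k(m-1) - 2\lfloor m\alpha_k \rfloor \big)
  =
  2km - 4\lfloor m\alpha_k \rfloor - 3
\end{equation*}
and that $\nul(\ks_{k,m})$ is $3+4$ if $m\alpha_k \in \Z$ and $3$ otherwise.
This proves Theorem \ref{main}. \qed

\end{document}
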